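\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Approximation by concentric triangles]{Sharp approximation of a planar convex body by a pair of concentric triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every convex body $K\subset\mathbb{R}^2$ has an inscribed triangle which, enlarged $1+\frac35\sqrt5$ times about its centroid, contains $K$. This confirms a conjecture of Brass and Lassak. A smaller ratio suffices unless $K$ is a parallelogram.
\end{abstract}

\maketitle

\section{Introduction}

By a \emph{convex body} we mean a compact convex subset of $\mathbb{R}^n$ with interior points. The boundary of a convex body $K$ is denoted by $\partial K$. All triangles and simplices are non-degenerate, and a simplex is \emph{inscribed} in $K$ if its vertices belong to $\partial K$. For a simplex $T$ and $\mu>0$ we write $\mu T$ for the image of $T$ under the homothety with ratio $\mu$ and with center at the \emph{centroid of $T$}. We put
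$$\xi(K)=\inf\{\mu>0 : T\subset K\subset \mu T \text{ for some simplex } T\}.$$

This affine invariant, known also as the \emph{minimal absorption index}, measures how well John's approximation by concentric ellipsoids can be imitated with simplices. The standard estimate comes from a simplex $T\subset K$ of maximal volume, which satisfies $K\subset (n+2)T$ (see \cite{lz,lassakmax}). On the plane this gives the ratio $4$, and a half of a parallelogram shows that nothing better holds for an arbitrary triangle of maximal area. Lassak \cite{lassak} approximated every planar convex body by a pair of homothetic triangles with ratio $\frac52$, and we are not aware of an earlier general bound on $\xi$ below this value. If the center of the homothety is left free, one gets the Banach--Mazur distance to the triangle. Fleischer, Mehlhorn, Rote, Welzl and Yap \cite{fmrwy} bounded this distance by $\frac94$.

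The bound $\frac94$ is false for concentric triangles. Indeed, for the square the value of $\xi$ is $1+\frac35\sqrt5\approx2.3416$. We refer to the survey of Nevskii and Ukhalov \cite{nu} for this fact and for results on cubes of higher dimensions. Brass and Lassak \cite{bl} put forward the conjecture that the same ratio can be achieved, with an inscribed triangle, in every planar convex body. The question is listed as open in the recent survey of Lassak and Szarek \cite[Problem 11]{ls}, where its earlier history can be found.

In this paper we prove the conjecture and determine all extremal bodies.

\begin{theorem}\label{main}
Every convex body $K\subset\mathbb{R}^2$ has an inscribed triangle $T$ such that
$$K\subset\Big(1+\frac{3\sqrt5}{5}\Big)T.$$
If $K$ is not a parallelogram, then this holds with a strictly smaller ratio. If $K$ is a parallelogram, then $\xi(K)=1+\frac35\sqrt5$.
\end{theorem}

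Only the last sentence of the theorem was known, and we include its short proof for completeness. The whole argument is elementary and does not depend on the results quoted above.

In Section \ref{caps} we restate the problem in terms of areas and deal with the parallelogram. Section \ref{proof} contains the proof of Theorem \ref{main}. We finish with some remarks on related open questions.

\section{Caps of inscribed triangles}\label{caps}

For $X,Y,Z\in\mathbb{R}^2$ let $[X,Y]=\det(X,Y)$ and
$$[X,Y,Z]=[X,Y]+[Y,Z]+[Z,X].$$
We normalize the area so that a positively oriented triangle $T=XYZ$ has area $|T|=[X,Y,Z]$. Let $K\subset\mathbb{R}^2$ be a convex body, and let $\Delta$ be the maximal area of a triangle contained in $K$. Points and arcs of $\partial K$ are always ordered counterclockwise. We shall constantly use the fact that
\begin{equation}\label{order}
0\le[X,Y,Z]\le\Delta\quad\text{whenever $X,Y,Z$ lie on $\partial K$ in this order.}
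\end{equation}

For $X,Y\in K$ we define the \emph{cap} of the segment $XY$ as the number
$$\gamma(X,Y)=\max_{Z\in K}\,[X,Z,Y].$$
It depends continuously on $X$ and $Y$. A point at which the maximum is attained will be called a \emph{witness}. If $X,Y\in\partial K$ and the cap is positive, then every witness lies on the arc of $\partial K$ from $X$ to $Y$.

A positively oriented triangle $T=XYZ\subset K$ has three caps: $\gamma(X,Y)$, $\gamma(Y,Z)$ and $\gamma(Z,X)$. The \emph{depth} of a side is its cap divided by $|T|$. If $\lambda_1,\lambda_2,\lambda_3$ are the barycentric coordinates with respect to $T$, then the depths are the numbers $h_i=\max_K(-\lambda_i)$. The triangle $\mu T$ is given by the inequalities $\lambda_i\ge\frac{1-\mu}{3}$, and therefore
\begin{equation}\label{depth}
K\subset\mu T\iff \mu\ge1+3\max\{h_1,h_2,h_3\}.
\end{equation}

Throughout the paper we use the constants
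$$\kappa=\frac1{\sqrt5}=0.44721\ldots,\qquad L=1+\kappa,\qquad \Lambda=\frac{1+3\kappa}{2}=1.17082\ldots,$$
$$\omega=\frac1\kappa\Big(\frac54-\Lambda\Big)=0.17705\ldots.$$
They satisfy
$$L^2=4\kappa\Lambda,\qquad \Lambda^2=\Lambda+\kappa^2,\qquad \Lambda-\kappa=\frac L2,\qquad 1-\frac{2\kappa}{L}=\frac\kappa\Lambda.$$
By (\ref{depth}), we are looking for an inscribed triangle with all depths at most $\kappa$.

\begin{lemma}\label{square}
Let $K$ be a parallelogram. Then every triangle $T\subset K$ has a side of depth at least $\kappa$, and some inscribed triangle has all depths equal to $\kappa$.
\end{lemma}

\begin{proof}
Move each side of $K$ parallel to itself until it touches $T$. This does not increase the depths. Some vertex of $T$ now lies on two sides, so we may assume that $K=[0,1]^2$ and that $(0,0)$ is a vertex of $T$. If $(1,1)$ is also a vertex, then the diagonal has depth at least $1$. Otherwise the remaining vertices are $(1,s)$ and $(t,1)$, where $0\le s,t<1$. The area of $T$ is $D=1-st$ and its caps are $s$, $t$ and $(1-s)(1-t)$.

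Suppose that all three caps are smaller than $\kappa D$. Adding them, we get $2-D<3\kappa D$, that is $\Lambda D>1$. On the other hand, the third cap gives $s+t>2-LD$, so that
$$0<(\kappa D-s)(\kappa D-t)<\kappa^2D^2-\kappa D(2-LD)+1-D=(1-\Lambda D)\Big(1-\frac{LD}{2}\Big).$$
Hence $\Lambda D<1$, a contradiction. For $s=t=\frac{3-\sqrt5}{2}$ all depths are equal to $\kappa$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

We have to show that only parallelograms have the following property:
\begin{equation}\tag{H}\label{H}
\text{every triangle inscribed in $K$ has a side of depth at least $\kappa$.}
\end{equation}
Let us call an inscribed triangle \emph{$r$-balanced} if two of its caps are equal to $r$, and let
$$\theta=\sup\Big\{\frac r\kappa : \text{some $r$-balanced triangle has area greater than }\frac r\kappa\Big\},$$
with $\theta=0$ if this set is empty. Under affine maps $\theta$ is transformed like an area.

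The plan is as follows. A perturbation argument shows that under (\ref{H}) the number $\theta$, if positive, is the area of an inscribed triangle with all depths at least $\kappa$. We then estimate from both sides how large a triangle with two small caps can be. Deforming such a triangle into a balanced one, we get an upper bound in terms of $\theta$. Choosing a point beyond each side of a triangle with three large depths, we get a lower bound. The two bounds are compatible only for a parallelogram. Both of them require the rough inequality $\Delta\le\frac54\theta$, which is proved in between.

\begin{lemma}\label{perturb}
Suppose that $K$ satisfies {\rm(\ref{H})}.
\begin{enumerate}
\item[(i)] If $r>0$ and $r\ge\kappa\theta$, then every $r$-balanced triangle has area at most $\frac r\kappa$.
\item[(ii)] If $\theta>0$, then some inscribed triangle of area $\theta$ has all depths at least $\kappa$.
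\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $APQ$ be an inscribed triangle with $\gamma(A,P)=\gamma(Q,A)=r>0$ and with area greater than $\frac r\kappa$. It is enough to find, for some $r'>r$, an $r'$-balanced triangle of area greater than $\frac{r'}\kappa$. After an affine map we have $A=(0,0)$, $P=(1,0)$, $Q=(0,1)$ and $0<r<\kappa$. By (\ref{H}), the arc from $P$ to $Q$ contains a point $M=(a,b)$ with $a,b\ge0$ and $a+b>1$.

Let $V=(v,-r)$ and $W=(-r,w)$ be witnesses for $AP$ and $QA$. By (\ref{order}) we have $v,w\ge0$ and $vw\ge r^2$. If $[V,M]\le r$ and $[M,W]\le r$, then $vb\le r(1-a)$ and $wa\le r(1-b)$. Multiplying, we obtain $ab\le(1-a)(1-b)$, which contradicts $a+b>1$. By symmetry we may therefore assume that
\begin{equation}\label{regular}
[M,W]>r\quad\text{for every witness $W$ for $QA$.}
\end{equation}

Take points $Q_+,Q_-\in\partial K\setminus\{Q\}$ close to $Q$, so that $M,Q_+,Q,Q_-$ lie in this order. We claim that
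\begin{equation}\label{pm}
\gamma(Q_-,A)<r<\gamma(Q_+,A).
\end{equation}
The line $AQ$ meets the interior of $K$, so it contains none of the points $M,Q_+,Q_-$. Hence (\ref{order}) gives $Q_+=\alpha M+\beta Q$ with $\alpha>0$, $\beta\ge0$ and $\alpha+\beta\ge1$. Thus $[Q_+,W]>r$, which is the second inequality. Let $W_-$ be a witness for $Q_-A$. By (\ref{regular}) and compactness, we have $[M,W_-]>\gamma(Q_-,A)$ if $Q_-$ is close enough to $Q$. The point $Q$ is a combination of $M$ and $Q_-$ of the same kind as above, so $r\ge[Q,W_-]>\gamma(Q_-,A)$. This proves (\ref{pm}).

Next, observe that
$$[A,V,Q]+[Q,V,P]=1+r>2r.$$
Thus one of the affine functions $X\mapsto[A,V,X]$ and $X\mapsto[X,V,P]$ exceeds $r$ at $Q$. Both vanish at $V$, and they are equal to $r$ at $P$ and at $A$, respectively. Consequently, $\partial K$ crosses the corresponding level line at $P$ or at $A$. By an arbitrarily small movement of one of these two points along $\partial K$ we obtain a pair $A',P'$ with $r':=\gamma(A',P')>r$. If the movement is small enough, then (\ref{pm}) gives $\gamma(Q_-,A')<r'<\gamma(Q_+,A')$. Hence $\gamma(Q',A')=r'$ for some $Q'$ on the arc from $Q_+$ to $Q_-$. The triangle $A'P'Q'$ is $r'$-balanced and can be taken arbitrarily close to $APQ$, so that its area exceeds $\frac{r'}\kappa$.

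(ii) Take $r_n$-balanced triangles of area greater than $\frac{r_n}\kappa$, where $r_n\to\kappa\theta$. By (\ref{H}), their third sides have depth at least $\kappa$. A subsequence converges to a $\kappa\theta$-balanced triangle of area at least $\theta$, whose third side has depth at least $\kappa$. By (i) its area is exactly $\theta$, so the other two depths are equal to $\kappa$.
\end{proof}

The next lemma is the upper bound. It is here that the parallelogram appears.

\begin{lemma}\label{upper}
Suppose that $K$ satisfies {\rm(\ref{H})} and is not a parallelogram. Assume that $\theta\le1$ and $\Delta\le\frac54$, and let $0\le\eta<\kappa$. If two caps of an inscribed triangle are at most $\eta$, then its area is smaller than $\Lambda+\omega\eta$.
\end{lemma}

\begin{proof}
Suppose that $ABC$ is inscribed, $A=0$, the caps $\gamma(A,B)$ and $\gamma(C,A)$ are at most $\eta$, and
$$\sigma:=[B,C]\ge\Lambda+\omega\eta.$$
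We may assume that $B$ is the last point of $K$ on the ray $AB$. Indeed, otherwise the line $AB$ supports $K$, and moving $B$ along it increases the area and keeps the cap equal to $0$. We assume the same about $C$.

For $0\le t\le\kappa$ let $P(t)$ be the endpoint of the chord $\{X\in K:[B,X]=t\}$ with the larger value of $[X,C]$. Similarly, let $Q(t)$ be the endpoint of the chord $\{X\in K:[X,C]=t\}$ with the larger value of $[B,X]$. These points move continuously along $\partial K$, starting from $B$ and $C$. Since $\gamma(A,P(t))\ge t$, there is a first $t_1\in(0,\kappa]$ with $\gamma(A,P(t_1))=\kappa$. Likewise, there is a first $t_2\in(0,\kappa]$ with $\gamma(Q(t_2),A)=\kappa$.

Consider the triple
$$A,\quad P(\min\{t,t_1\}),\quad Q(\min\{t,t_2\}).$$
Its signed area is greater than $1$ for $t=0$ and, by Lemma \ref{perturb}(i), at most $1$ for $t=\kappa$. We stop at the first moment when the area is $1$, and call the resulting triangle $APQ$. Before this moment both sides at $A$ have depth smaller than $\kappa$. By (\ref{H}) and continuity, $\gamma(P,Q)\ge\kappa$.

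After a linear map preserving the area we have
$$P=(1,0),\qquad Q=(0,1),\qquad B=(x,-k),\qquad C=(-l,y),$$
where $k=\min\{t,t_1\}$ and $l=\min\{t,t_2\}$. By symmetry we may assume that $0<k\le l\le\kappa$. Choose $M=(a,b)\in\partial K$ with $a+b=L$. The points $A,B,P,M,Q,C$ lie on $\partial K$ in this order, so $0\le x,y\le\frac54$. Both axes meet the interior of $K$, so $a,b>0$. The inequalities $[B,P,M]\ge0$ and $[M,Q,C]\ge0$ read
\begin{equation}\label{xy}
x\le1+k\alpha,\quad y\le1+l\beta,\qquad\text{where}\quad\alpha=1-\frac\kappa b,\quad\beta=1-\frac\kappa a.
\end{equation}
Note that $\alpha+\beta\le2-\frac{4\kappa}L=\frac{2\kappa}\Lambda$, with equality only for $a=b$. Define the affine function $\varphi(s)=(1+s\alpha)y-sl$. Then $\sigma=xy-kl\le\varphi(k)$, and
\begin{equation}\label{phi}
\varphi(l)\le\Big(1+\frac{l\kappa}{\Lambda}\Big)^2-l^2=\Lambda-\frac{(\kappa-l)^2}{\Lambda}\le\Lambda.
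\end{equation}
The first inequality in (\ref{phi}) is trivial if $1+l\alpha\le0$. Otherwise it follows from (\ref{xy}) and the AM--GM inequality.

\textbf{Case (1)}: $k=l$. Then $\sigma\le\Lambda$, so $\eta=0$ and equality holds in all the estimates above. This means that $k=l=\kappa$, $a=b=\frac L2$ and $x=y=\Lambda$. Hence $M=B+C$, and the boundary points $P$ and $Q$ lie inside the segments $BM$ and $MC$. The lines $BM$ and $MC$ therefore support $K$. So do the lines $AB$ and $CA$, because $\eta=0$. Thus $K$ is the parallelogram $ABMC$, contrary to the assumption.

\textbf{Case (2)}: $k<l$. Then $k=t_1$, so $\gamma(A,P)=\kappa$. Let $V=(v,-\kappa)$ be a witness. From $[V,P,M]\ge0$ we get $v\le1+\kappa\alpha$. Moreover, $\kappa x-kv=[V,B]\le\eta$, and hence $x\le\frac{\eta+k}{\kappa}+k\alpha$. Together with (\ref{xy}) this gives
$$x\le1+k\alpha-\frac\varepsilon\kappa,\qquad\text{where }\varepsilon=\max\{0,\kappa-k-\eta\}.$$
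Since $xy\ge\sigma>1$, we have $y>\frac45$. It follows that
\begin{equation}\label{sigma}
\sigma\le\varphi(k)-\frac{\varepsilon y}{\kappa}\le\Lambda+(l-k)\psi-\omega\varepsilon,
\end{equation}
where
$$\psi=-\varphi'=l-\alpha y=\frac{[M,C]-y}{b}.$$

We claim that $\psi<\omega$. We may assume that $\psi>0$, and then $y=\varphi(0)>\varphi(k)\ge\Lambda$. Since $\beta<1-\frac\kappa L=\frac1L$, it follows from (\ref{xy}) that $l>L(\Lambda-1)>0.24$. If $a\ge1$, then
$$[M,C]=y+\kappa l+(a-1)(y-l)>\Lambda+0.24\kappa>\frac54,$$
which is impossible. Hence $b>\kappa$ and $\psi<(\frac54-\Lambda)/\kappa=\omega$, as claimed. Now (\ref{sigma}) yields
$$\sigma<\Lambda+\omega(l-k-\varepsilon)\le\Lambda+\omega\eta,$$
a contradiction.
\end{proof}

We turn to the rough comparison of $\theta$ with the maximal area. In the first case below we compare a triangle of maximal area with the triangle formed by its witnesses, in the spirit of the estimate $\frac94$ from \cite{fmrwy}.

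\begin{lemma}\label{rough}
If $K$ satisfies {\rm(\ref{H})} and is not a parallelogram, then $\theta>\frac45\Delta$.
\end{lemma}

\begin{proof}
Suppose that $\theta\le\frac45\Delta$, and let $ABC\subset K$ be a triangle of maximal area. It is inscribed in $K$. If $K$ is scaled so that $\Delta=\frac54=\Lambda+\omega\kappa$, then Lemma \ref{upper} shows that at most one cap of $ABC$ is smaller than $\kappa$. From now on we use the scaling $\Delta=1$ and put
$$r=\frac45\kappa=0.35777\ldots,\qquad r^2=0.128.$$
Thus at least two caps of $ABC$ are not smaller than $r$, and by Lemma \ref{perturb}(i)
\begin{equation}\label{balanced}
\text{every $r$-balanced triangle has area at most }\tfrac45.
\end{equation}
By maximality, all barycentric coordinates with respect to $ABC$ are at most $1$ on $K$.

We first describe a construction that applies to any side with cap at least $r$ and to either of its endpoints. Let $A=(0,0)$, $B=(1,0)$, $C=(0,1)$ and $\gamma(A,B)\ge r$. By continuity, the arc from $A$ to $B$ contains a point $P=(q,-u)$ with $\gamma(A,P)=r$. Let $V=(p,-k)$ be a witness. The numbers $q,u,p,k$ are non-negative, and we have $q\le1$, $k\le p\le1$ and $k\le\gamma(A,B)$. Moreover,
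$$[V,P]=kq-pu=r,\qquad [V,P,B]=r+u-k\ge0.$$
In particular $k\ge r$. Put $z=\sqrt{rp/k}$, so that $\sqrt r\le z\le1$. We obtain
\begin{equation}\label{q}
q\ge\frac{r}{\gamma(A,B)}+u\qquad\text{and}\qquad q\ge\frac rk+p-\frac{rp}{k}\ge2z-z^2.
\end{equation}

\textbf{Case (1)}: all three caps $h_1,h_2,h_3$ of $ABC$ are at least $r$. A witness for the $i$-th side has its $i$-th barycentric coordinate equal to $-h_i$. The pair of its remaining coordinates lies on the segment between $(1,h_i)$ and $(h_i,1)$. The determinant formed by the coordinates of the three witnesses is at most $1$ and is affine in each of them. Hence it is at most $1$ for one of the eight choices of endpoints. Up to a permutation of indices, these choices give
$$\begin{vmatrix}-h_1&h_2&1\\ 1&-h_2&h_3\\ h_1&1&-h_3\end{vmatrix}=1+h_1h_2+h_2h_3+h_3h_1$$
and
$$\begin{vmatrix}-h_1&1&h_3\\ 1&-h_2&1\\ h_1&h_2&-h_3\end{vmatrix}=(h_1+h_3)(1+h_2).$$
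The first value exceeds $1$. Therefore some two caps, say those of $AB$ and $CA$, have sum at most $\frac1{1+r}<0.74$. Applying the construction to these sides at the vertex $A$, we get an $r$-balanced triangle with vertices $A$, $(q,-u)$ and $(-u',q')$. By (\ref{q}) its area is
$$qq'-uu'\ge\frac{r^2}{\gamma(A,B)\,\gamma(C,A)}>\frac{0.128}{0.37^2}>\frac45,$$
which contradicts (\ref{balanced}).

\textbf{Case (2)}: one cap, say $\gamma(C,A)$, is smaller than $r$. We apply the construction to the side $AB$ at $A$, keeping the notation above, and also to the side $BC$ at $C$. The latter gives numbers $r\le k'\le p'\le1$ and a point $W\in K$ with barycentric coordinates $p'$ at $B$ and $-k'$ at $A$. In other words, $W=(p',1+k'-p')$. The roles of $A$ and $C$ are symmetric, so we may assume that
$$\frac{k'}{p'}\ge\frac kp=\frac r{z^2}.$$

For $0\le t\le r$ let $Q(t)=(t,w(t))$ be the highest point of $K$ with the first coordinate $t$. Then $Q(0)=C$. Since $K$ contains the segment $CW$, we have
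$$w(t)\ge1-t\Big(1-\frac{k'}{p'}\Big)\ge1-r+\frac{r^2}{z^2}.$$
By (\ref{q}), the area $D(t)=qw(t)+ut$ of the triangle $APQ(t)$ satisfies
$$D(t)\ge f(z):=(2z-z^2)\Big(1-r+\frac{r^2}{z^2}\Big).$$
As $\gamma(Q(t),A)\ge t$, there is a first $t_0\in(0,r]$ with $\gamma(Q(t_0),A)=r$. By (\ref{balanced}) we have $D(t_0)\le\frac45$. The function $f$ is decreasing on $(0,1]$, because
$$\tfrac12z^2f'(z)=(1-r)z^2(1-z)-r^2\le\tfrac4{27}(1-r)-r^2<0.$$
Also $f(\frac45)=0.96\,(1.2-r)>\frac45$. Therefore $z>\frac45$, and so
\begin{equation}\label{qlarge}
D(0)=q>0.96.
\end{equation}

Let $t\le t_0$ be the first moment with $D(t)=\frac45$, and let $Q=Q(t)$. Before this moment both sides at $A$ have depth smaller than $\kappa$. Hence (\ref{H}) gives $\gamma(P,Q)\ge r$. Let $M$ be a witness and let $m\le1$ be its first coordinate. Put $N=[P,Q,C]=\frac45+t-q\ge0$. Then
$$N(m-t)=t\,[P,M,Q]+(q-t)\,[M,Q,C],$$
since both sides are affine in $M$ and agree for $M=A,P,Q$. By (\ref{order}) we have $[M,Q,C]\ge0$, and thus $N(1-t)\ge tr$. The function $t-\frac{tr}{1-t}$ increases on $[0,r]$, as $(1-r)^2>r$. We conclude that
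$$q\le\frac45+t-\frac{tr}{1-t}\le\frac45+r-\frac{r^2}{1-r}<0.959,$$
which contradicts (\ref{qlarge}).
\end{proof}

Our last lemma is the lower bound. It does not use (\ref{H}).

\begin{lemma}\label{lower}
Suppose that $\Delta\le\frac54$ and that some inscribed triangle of area $1$ has all depths at least $\kappa$. Then, for some $0\le\eta<\kappa$, there is an inscribed triangle of area at least $\Lambda+\omega\eta$ with two caps at most $\eta$.
\end{lemma}

\begin{proof}
Denote the given triangle by $APQ$. Choose $V,M,W\in\partial K$ such that
$$[A,V,P]=[P,M,Q]=[Q,W,A]=\kappa.$$
We shall prove that the triangle $VMW$ has the required properties. The hexagon $AVPMQW$ is convex and has area $1+3\kappa=2\Lambda$. It consists of $VMW$ and of three, possibly degenerate, triangles with areas
$$E_A=[W,A,V],\qquad E_P=[V,P,M],\qquad E_Q=[M,Q,W].$$
We label the vertices so that $E_A$ is the largest of these numbers. Put $e=E_P+E_Q$ and write the area of $VMW$ as $\Lambda+\delta$. Then
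$$\delta=\Lambda-E_A-e\le\tfrac54-\Lambda<0.0792.$$

Let $A=(0,0)$, $P=(1,0)$, $Q=(0,1)$ and
$$V=(L-c,-\kappa),\qquad M=(a,b),\qquad W=(-\kappa,L-d),$$
where $a+b=L$. A direct calculation gives
$$E_P=bc-\kappa^2,\qquad E_Q=ad-\kappa^2,\qquad E_A=p-\kappa^2,\quad\text{where }p=(L-c)(L-d).$$
By (\ref{order}), the numbers $a,b,c,d,L-c,L-d$ are positive and $a,b\le\frac54$. Note that $p=\Lambda^2-\delta-e$. We shall also need the quantity
\begin{equation}\label{g}
g:=ac+bd-cd=L^2-p-bc-ad=g_0+\delta<0.403,
\end{equation}
where $g_0=L^2-\Lambda^2-2\kappa^2=\frac{\kappa L}{2}=0.32360\ldots$.

\textbf{Step (1)}: the area. By the AM--GM inequality,
$$Lg=ac(L-d)+bd(L-c)\ge2\sqrt{p\cdot bc\cdot ad}\ge2\kappa\sqrt{p(\kappa^2+e)}.$$
Thus $g>0$ and
\begin{equation}\label{amgm}
p(\kappa^2+e)\le\frac{\Lambda}{\kappa}\,g^2<0.426.
\end{equation}
The two factors on the left have sum $\Lambda^2+\kappa^2-\delta>1.49$. Since $p\ge bc$ and $p\ge ad$, it follows from (\ref{g}) that $p\ge\frac13(L^2-g)>0.4$. If $e\ge0.2$, then both factors are at least $0.4$ and their product exceeds $0.4\cdot1.09=0.436$. This is impossible, so $e<0.2$.

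Define
$$z=\frac{e}{0.39+e},\qquad\eta=\frac54z.$$
Then $0\le\eta<0.43<\kappa$ and $\omega\eta\le0.222z$. We claim that $\delta\ge0.222z$. Dividing the first inequality in (\ref{amgm}) by $\kappa^2\Lambda^2$, we get
$$(1+5e)\Big(1-\frac{\delta+e}{\Lambda^2}\Big)\le\Big(1+\frac\delta{g_0}\Big)^2.$$
If $\delta<0.222z$, then this implies
$$(1+5e)(1-0.73e-0.163z)-(1+0.687z)^2<0.$$
However, $e=(0.39+e)z$ and $z\le e/0.39$, so the left-hand side is at least
\begin{multline*}
z\big((4.27-3.65e)(0.39+e)-1.537-0.815e-0.472z\big)\\
\ge z\,(0.128+0.82e-3.65e^2)\ge0.
\end{multline*}
This proves the claim. Hence the area of $VMW$ is at least $\Lambda+\omega\eta$.

\textbf{Step (2)}: two auxiliary triangles. We show that the numbers
$$F=[V,P,W]=\kappa L+(L-d)(c-\kappa),\qquad F'=[P,M,W]=\kappa L+d(1-a)$$
satisfy
\begin{equation}\label{F}
F,\,F'\ge0.39+E_P.
\end{equation}
Since $a\le\frac54$, we have $d(a-1)\le\frac15ad=0.04+\frac15E_Q$. Therefore
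$$F'-E_P\ge\kappa L-0.04-e>0.4.$$
If $c\ge\kappa$, then also $F-E_P\ge\kappa L-e>0.4$. Suppose that $c<\kappa$. In this case $a\ge\kappa$. Indeed, otherwise $d\ge\kappa^2/a>\kappa>a$ and
$$g=bd-c(d-a)\ge bd-\kappa(d-a)=d(1-a)+\kappa a>\kappa,$$
contrary to (\ref{g}). Now
$$F-E_P=\kappa^2+ac+d(\kappa-c)\ge\kappa^2+ac+\frac{\kappa^2}{a}(\kappa-c).$$
As $a\ge\kappa$, the last expression is non-decreasing in $c$. Using $c\ge\kappa^2/b\ge0.16$, we obtain
$$F-E_P\ge0.2+0.16a+\frac{0.057}{a}\ge0.2+2\sqrt{0.16\cdot0.057}>0.39,$$
and (\ref{F}) is proved.

\textbf{Step (3)}: the caps. Let $Z$ belong to the arc from $V$ to $M$. If $Z$ is between $P$ and $M$, we use the Pl\"ucker identity
$$[V,P,M]\,[V,Z,W]=[V,P,Z]\,[V,M,W]+[V,P,W]\,[V,Z,M].$$
By (\ref{order}) it gives $F\cdot[V,Z,M]\le\frac54E_P$. If $Z$ is between $V$ and $P$, then the identity
$$[M,V,P]\,[M,W,Z]=[M,W,V]\,[M,Z,P]+[M,W,P]\,[M,V,Z]$$
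gives $F'\cdot[V,Z,M]\le\frac54E_P$ in the same way. By (\ref{F}) we conclude that
$$\gamma(V,M)\le\frac54\cdot\frac{E_P}{0.39+E_P}\le\eta.$$
Interchanging the two coordinates in Steps (2) and (3), we get $\gamma(M,W)\le\eta$ as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For a parallelogram the assertion follows from Lemma \ref{square} and (\ref{depth}). Let $K$ be any other convex body, and suppose that it satisfies (\ref{H}). By Lemma \ref{rough} we can scale $K$ so that $\theta=1$ and $\Delta<\frac54$. By Lemma \ref{perturb}(ii), some inscribed triangle of area $1$ has all depths at least $\kappa$. Lemma \ref{lower} now provides $0\le\eta<\kappa$ and an inscribed triangle of area at least $\Lambda+\omega\eta$ with two caps at most $\eta$. This contradicts Lemma \ref{upper}.

Therefore some inscribed triangle $T$ has all depths smaller than $\kappa$. By (\ref{depth}), we have $K\subset\mu T$ for some $\mu<1+3\kappa=1+\frac35\sqrt5$.
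\end{proof}

\begin{remark}
The theorem also gives the optimal constant for linear interpolation on planar convex bodies. Interpolation by affine functions at the vertices of a triangle $T\subset K$ is a projection of $C(K)$ with norm $\max_K(|\lambda_1|+|\lambda_2|+|\lambda_3|)$. This norm is at least $1+2\max_ih_i$. Equality holds if $T$ is inscribed, since then no point of $K$ has two negative barycentric coordinates. Hence every planar convex body admits an interpolation projection of norm at most
$$1+\frac{2\sqrt5}{5}\approx1.894,$$
and a smaller norm is possible exactly when the body is not a parallelogram. For comparison, the general bound in $\mathbb{R}^n$ given by Nevskii \cite{nevskii} is $n+1$.
\end{remark}

\section{Concluding remarks}

Since the Banach--Mazur distance to the triangle is at most $\frac94$, Theorem \ref{main} says nothing new about approximation with a free center. There the conjectured maximum is $1+\frac12\sqrt5$, the value for the regular pentagon (see \cite{fmrwy,ls}). In our language, one asks for an inscribed triangle with $h_1+h_2+h_3\le\frac12\sqrt5$. We do not know whether the comparison of a triangle with the triangle of its witnesses can be made sharp in that problem too.

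It would also be interesting to have a stability version of Theorem \ref{main}: if $\xi(K)\ge1+\frac35\sqrt5-\varepsilon$, how far can $K$ be from a parallelogram? Finally, our proof relies on the cyclic order of the boundary at almost every step, and it gives no information in higher dimensions. The three-dimensional cube has $\xi=3$ (see \cite{nu}), the same as the Euclidean ball, so the planar result does not even suggest a natural candidate for the extremal body in $\mathbb{R}^3$.

\end{document}
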